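\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\cp}{\G\ltimes C(\Om)}
\newcommand{\mcH}{\mathcal H}
\newcommand{\w}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of duplicity and oddity]
{Multiplicative representations of free groups:
a short proof of duplicity and oddity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuhn, Saliani and Steger proved that a multiplicative representation of a
free group, when its matrix coefficients have growth $1/\eps$, either is
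irreducible and duplicitous or is the sum of two irreducible odd
representations. Their proof rests on the Duplicity and Oddity Theorems of
Hebisch, Kuhn and Steger. We give an elementary proof which uses neither.
A single Hilbert--Schmidt identity determines the intertwiners from a
multiplicative representation to an arbitrary boundary representation. The
same argument gives monotony in all the remaining cases.
\end{abstract}

\keywords{Free groups, irreducible unitary representations, boundary
realization, duplicity, oddity, monotony}
\subjclass[2020]{43A65, 43A35, 22D10, 22D25}

\maketitle

\section{Introduction}

Let $\G$ be a non-abelian free group of finite rank and let $\Om$ be the
space of ends of its Cayley tree. A \emph{boundary representation} is a
representation of the crossed product $\cp$. A \emph{boundary realization}
of a unitary $\G$-representation $(\pi,\mcH)$ is a map $\iota$ from $\mcH$
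to the space $\mcH'$ of a boundary representation $\pi'$ such that
\begin{itemize}
\item $\iota$ is a linear isometry and intertwines the actions of $\G$;
\item $\pi'(C(\Om))\,\iota(\mcH)$ spans a dense subspace of $\mcH'$.
\end{itemize}
It is \emph{perfect} if $\iota$ is onto. Two realizations are
\emph{equivalent} if a unitary equivalence of boundary representations
carries one to the other. Counting realizations up to equivalence, one says
that an irreducible $\pi$ satisfies
\begin{itemize}
\item \emph{monotony} if it has just one realization, and this is perfect;
\item \emph{duplicity} if it has just two perfect realizations
$\iota_1,\iota_2$, and its imperfect ones are the maps
$v\mapsto(t_1\iota_1v,t_2\iota_2v)$ with $t_1,t_2>0$, $t_1^2+t_2^2=1$;
\item \emph{oddity} if it has just one realization, and this is imperfect.
\end{itemize}

Kuhn and Steger \cite{KS01} conjectured that every irreducible
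representation weakly contained in the regular representation is of one of
these three kinds. The first two occur in the principal series of
\cite{FTP,FTS}. Oddity occurs among the tensor products studied by
Pensavalle and Steger \cite{PS}.

The \emph{multiplicative representations} of \cite{KS04} form a large class
on which to test the conjecture. Each is built from a finite dimensional
\emph{matrix system}, and each system has a dual, called its \emph{twin}.
Their behaviour is governed by the quantity
\[
\|\phi^v_\eps\|_2^2=\sum_{x\in\G}|\langle v,\pi(x)v\rangle|^2e^{-2\eps|x|},
\]
for $v$ in a dense space $\mcH^\infty$ of smooth vectors. Kuhn, Saliani and
Steger \cite{KSS16} showed that it grows like $1/\eps$, $1/\eps^2$ or
$1/\eps^3$ as $\eps\to0$, and that the last two rates force monotony. They
settled the first rate in \cite{KSS23}. Their theorem consists of the first
two items below.

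\begin{thm}\label{main}
Let $\pi$ be the multiplicative representation of an irreducible matrix
system with inner product. Consider the condition
\begin{equation}\label{growth}
\|\phi_\eps^v\|_2^2=O(1/\eps)\quad\text{as $\eps\to0$, for each
$v\in\mcH^\infty$.}
\end{equation}
\begin{itemize}
\item If \eqref{growth} holds and the system is inequivalent to its twin,
then $\pi$ is $\G$-irreducible and satisfies duplicity
(Theorem~\ref{duplicity}).
\item If \eqref{growth} holds and the system is equivalent to its twin,
then $\pi$ is the sum of two inequivalent irreducible $\G$-representations,
both of which satisfy oddity (Theorem~\ref{oddity}).
\item If \eqref{growth} fails, then $\pi$ is $\G$-irreducible and satisfies
monotony (Theorem~\ref{monotony}).
\end{itemize}
\end{thm}

The proof in \cite{KSS23} has three stages. It analyses the eigenvalue $1$
of a $4\times4$ block matrix. It then constructs an intertwiner from $\pi$
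to the representation $\w\pi$ of the twin, and checks by computation that
it is unitary. Finally it verifies a Finite Trace Condition and applies the
Duplicity and Oddity Theorems of \cite{HKS}, which supply the
irreducibility and the list of realizations.

Our proof is based on the following observation (Theorem~\ref{key}). If
$\iota$ is a $\G$-intertwiner from $\pi$ to any boundary representation
$\pi'$, then the failure of $\iota$ to commute with $C(\Om)$ is measured by
a $\cp$-intertwiner $\partial\iota$ from $\w\pi$ to $\pi'$. Thus there is an
exact sequence
\[
0\to\operatorname{Hom}_{\cp}(\pi,\pi')\to\operatorname{Hom}_\G(\pi,\pi')
\xrightarrow{\ \partial\ }\operatorname{Hom}_{\cp}(\w\pi,\pi').
\]
To prove this one expands a single sum of squares. Schur's lemma then
yields the three alternatives. The growth condition is needed only to
produce one $\iota$ with $\partial\iota\ne0$, and we obtain it from a finite
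rank perturbation of the projections which generate the action of $C(\Om)$.
The proof of Theorem~\ref{main} uses no result of the papers cited, apart
from the construction of $\pi$. We do not reprove the exact rates
$1/\eps^2$ and $1/\eps^3$, which we do not need, nor the general theorems
of \cite{HKS}.

Several ingredients are borrowed. The twin, the maps $E_{ba}$ and the
triangular matrices of Section~\ref{sec:growth} come from \cite{KSS16}.
Equation \eqref{Q} and its symmetrization appear in \cite{KSS23}, and our
maps $\xi_a$ are modelled on the intertwiner constructed there. Abel means
are used in both papers and in \cite{HKS}. The link between realizations
and good vectors is due to \cite{KS01}. Proposition~\ref{schur} is a result
of \cite{KS04}, proved again here for completeness; see \cite{BJKW} for its
analogue for Cuntz algebras. Turning a fixed point equation into an
intertwining relation, through equality in the Cauchy--Schwarz inequality,
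is a familiar device in the theory of finitely correlated states, which
goes back to \cite{FNW}.

\section{Preliminaries}

Write $A$ for the set of free generators and their inverses, and $e$ for
the identity. The letters $a,b,c$ range over $A$. We say that $xa$ is
\emph{reduced} if $|xa|=|x|+1$. Let $\G(x)$ and $\Om(x)$ be the sets of
finite and infinite reduced words beginning with $x$.

\subsection{Boundary representations}
A boundary representation $(\pi',\mcH')$ consists of a unitary action of
$\G$ and a unital $*$-action of $C(\Om)$ such that
$\pi'(x)\pi'(F)\pi'(x)^{-1}=\pi'(F(x^{-1}\cdot))$. Put
$P'_x=\pi'(\one_{\Om(x)})$ and $\mcH'_x=P'_x\mcH'$. Then
\begin{equation}\label{proj}
\sum_aP'_a=\Id,\qquad P'_a+\pi'(a)P'_{a^{-1}}\pi'(a)^{-1}=\Id,
\end{equation}
and
\begin{equation}\label{cyl}
P'_{xa}=\pi'(x)P'_a\pi'(x)^{-1}\qquad\text{for $xa$ reduced.}
\end{equation}

Conversely, a unitary $\G$-action together with orthogonal projections
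satisfying \eqref{proj} determines a boundary representation. This is
standard (compare \cite{Sp,HKS}). Take \eqref{cyl} as a definition. By
\eqref{proj}, $P'_x$ is the sum of the $P'_{xb}$ with $xb$ reduced, so we
obtain a $*$-action of the locally constant functions, and hence of
$C(\Om)$. Covariance under $y\in\G$ is clear on the functions
$\one_{\Om(x)}$ with $|x|>|y|$, and these span the locally constant
functions.

A \emph{$\G$-map} is a bounded operator which intertwines two actions of
$\G$. An \emph{$\Om$-map} is a $\G$-map between boundary representations
which also intertwines the actions of $C(\Om)$. By \eqref{proj} and
\eqref{cyl}, a $\G$-map $\mcH'\to\mcH''$ is an $\Om$-map if and only if it
sends each $\mcH'_a$ into $\mcH''_a$.

\subsection{Matrix systems and their twins}
A \emph{matrix system} consists of finite dimensional complex spaces $V_a$
and linear maps $H_{ba}:V_a\to V_b$, with $H_{ba}=0$ when $ba=e$. A
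\emph{map} to another system $(V^\sharp_a,H^\sharp_{ba})$ is a tuple
$T_a:V_a\to V^\sharp_a$ with $H^\sharp_{ba}T_a=T_bH_{ba}$. It is an
\emph{equivalence} if all $T_a$ are bijective. A nonzero system is
\emph{irreducible} if the only tuples of subspaces preserved by the
$H_{ba}$ are $(0)$ and $(V_a)$.

All our systems are irreducible systems \emph{with inner product}. This
means that each $V_a$ carries an inner product $B_a$ and that, for these
inner products,
\begin{equation}\label{compat}
\sum_bH_{ba}^*H_{ba}=\Id .
\end{equation}

The \emph{twin} system has as $\w V_a$ the antidual of $V_{a^{-1}}$, and
as maps $\w H_{ba}=H^*_{a^{-1}b^{-1}}$. It is irreducible, as one sees by
taking annihilators, and its own twin is the original system. We use
$B_{a^{-1}}$ to identify $\w V_a$ with $V_{a^{-1}}$, and we compute adjoints
and Hilbert--Schmidt norms on these spaces with the inner products $B_a$.
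Then \eqref{compat} reads
\begin{equation}\label{cocompat}
\sum_a\w H_{ba}\w H_{ba}^*=\Id .
\end{equation}

The twin has a compatible inner product of its own. Indeed, by
\eqref{compat}, the map $(\rho_a)\mapsto(\sum_aH_{ba}\rho_aH_{ba}^*)_b$
preserves the compact convex set of tuples of positive semidefinite
operators with total trace one. So it has a fixed point:
\begin{equation}\label{rho}
\sum_aH_{ba}\rho_aH_{ba}^*=\rho_b .
\end{equation}
The ranges of the $\rho_a$ are preserved by the $H_{ba}$, so every $\rho_a$
is positive definite. With $\w B_a=\rho_{a^{-1}}$, equation \eqref{rho}
becomes
\begin{equation}\label{Bhat}
\sum_b\w H_{ba}^*\w B_b\w H_{ba}=\w B_a .
\end{equation}

\subsection{Multiplicative representations}
We recall the construction of \cite{KS04}. Consider functions $f$ on $\G$
such that $f(xa)\in V_a$ and $f(xab)=H_{ba}f(xa)$ for all sufficiently long
reduced words, and identify two of them if they agree off a finite set.
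They form the space $\mcH^\infty$. By \eqref{compat} the number
$\|f\|^2=\sum_{|x|=n}\|f(x)\|^2$ is independent of $n$ for large $n$. Let
$\mcH$ be the completion. The \emph{multiplicative representation} $\pi$ is
the boundary representation on $\mcH$ in which $\G$ acts by left
translation and $P_x$ is multiplication by $\one_{\G(x)}$. The twin system,
with the inner products $\w B_a$, gives in the same way $(\w\pi,\w\mcH)$.

For a reduced word $x=a_1\cdots a_n$ put
$H_x=H_{a_na_{n-1}}\cdots H_{a_2a_1}$, which is $\Id$ if $n=1$. For
$v\in V_a$, let $\mu_av$ be the function equal to $H_xv$ at $x\in\G(a)$ and
to zero elsewhere; this is $\mu[e,a,v]$ in \cite{KSS23}. Each
$\mu_a:V_a\to\mcH_a$ is an isometry, and
\begin{equation}\label{mu}
\pi(a)^{-1}\mu_a=\sum_b\mu_bH_{ba}.
\end{equation}
The finite dimensional spaces
\[
W_n=\bigoplus_{xa\text{ reduced},\ |xa|=n}\pi(x)\mu_aV_a
\]
increase with $n$, and their union is $\mcH^\infty$.

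\begin{lem}\label{extend}
Let $(\pi',\mcH')$ be a boundary representation. Suppose that the linear
maps $X_a:V_a\to\mcH'_a$ satisfy $\pi'(a)^{-1}X_a=\sum_bX_bH_{ba}$. Then
there is a unique $\Om$-map $S:\mcH\to\mcH'$ with $S\mu_a=X_a$ for all $a$.
\end{lem}

\begin{proof}
On $W_n$ we must set $S\pi(x)\mu_av=\pi'(x)X_av$. The hypothesis and
\eqref{mu} show that the definitions on $W_n$ and $W_{n+1}$ agree. The
summands of $W_n$ go into the mutually orthogonal spaces $\mcH'_{xa}$.
Hence $\|S\|\le\max_a\|X_a\|$ and $S\mcH_c\subseteq\mcH'_c$ for all $c$.
Finally, $S\pi(y)=\pi'(y)S$ on $W_n$ for all $n>|y|$, because $(yx)a$ is
reduced whenever $xa$ is reduced of length $n$.
\end{proof}

\begin{prop}[\cite{KS04}]\label{schur}
Multiplicative representations are irreducible as boundary representations.
Two of them are equivalent as boundary representations if and only if their
systems are equivalent.
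\end{prop}

\begin{proof}
Let $S:\mcH\to\mcH^\sharp$ be an $\Om$-map between multiplicative
representations, and let $\Pi_n$ be the projection onto $W_n^\sharp$.
Iterating \eqref{mu} and applying $\Pi_nS$ gives the orthogonal sum
\[
\Pi_nS\mu_a=\sum_{x\in\G(a),\ |x|=n}\pi^\sharp(xb^{-1})\,\Pi_1S\mu_bH_x,
\]
where $b$ is the last letter of $x$. By \eqref{rho} it follows that
\[
\sum_a\|\Pi_nS\mu_a\rho_a^{1/2}\|_{\HS}^2
=\sum_b\|\Pi_1S\mu_b\rho_b^{1/2}\|_{\HS}^2 .
\]
Letting $n\to\infty$ we find $\Pi_1S\mu_a=S\mu_a$. So
$S\mu_a=\mu_a^\sharp T_a$, and by \eqref{mu} the tuple $(T_a)$ is a map of
systems. With Lemma~\ref{extend}, this identifies $\Om$-maps with maps of
systems. A nonzero map of irreducible systems is an equivalence, since
kernels and images are invariant. A self-map is scalar, as one sees by
subtracting an eigenvalue. Both assertions follow.
\end{proof}

In particular, every nonzero $\Om$-map defined on $\mcH$ or on $\w\mcH$ is
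a positive multiple of an isometry.

\section{Growth of matrix coefficients and a second realization}
\label{sec:growth}

Define isometries $\nu_a:\w V_a=V_{a^{-1}}\to W_1$ by
\begin{equation}\label{nu}
\nu_a=\pi(a)\mu_{a^{-1}}=\sum_c\mu_cH_{ca^{-1}} .
\end{equation}
Note that $P_a\nu_a=0$ and $\pi(a)\nu_{a^{-1}}=\mu_a$. Let
$E_{ba}=\nu_b^*\nu_{a^{-1}}$ if $ba\ne e$, and $E_{ba}=0$ if $ba=e$. Then
$E_{ba}^*=E_{a^{-1}b^{-1}}$, and for $ba\ne e$ we have
\begin{equation}\label{M}
M_{ba}:=\begin{pmatrix}H_{ba}&0\\E_{ba}&\w H_{ba}\end{pmatrix}
=\begin{pmatrix}\mu_b^*\nu_{a^{-1}}&\mu_b^*\mu_{a^{-1}}\\
\nu_b^*\nu_{a^{-1}}&\nu_b^*\mu_{a^{-1}}\end{pmatrix}.
\end{equation}
This is a map $V_a\oplus\w V_a\to V_b\oplus\w V_b$. Set $M_{ba}=0$ if
$ba=e$, and define $M_x$ in the same way as $H_x$.

\begin{lem}\label{transfer}
For $f\in W_1$ and $xa$ reduced, put
\[
u_f(xa)=\bigl(\mu_a^*\pi(x)^{-1}f,\ \nu_a^*\pi(x)^{-1}f\bigr).
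\]
Then $u_f(xab)=M_{ba}u_f(xa)$ whenever $xab$ is reduced.
\end{lem}

\begin{proof}
Let $(v,\hat v)=u_f(xa)$. Since $f\in W_{|xa|}$, we have
$P_a\pi(x)^{-1}f=\mu_av$. Thus $h=\pi(xa)^{-1}f$ satisfies
$(\Id-P_{a^{-1}})h=\nu_{a^{-1}}v$ and $\mu_{a^{-1}}^*h=\hat v$. The
projection of $h$ onto $W_1$ is therefore
$\nu_{a^{-1}}v+\mu_{a^{-1}}\hat v$. Apply $\mu_b^*$ and $\nu_b^*$, and use
\eqref{M}.
\end{proof}

\begin{prop}\label{split}
Suppose that $\|\phi^f_\eps\|_2^2=O(1/\eps)$ for every $f\in W_1$. Then
there are linear maps $Q_a:V_a\to\w V_a$ such that
\begin{equation}\label{Q}
\w H_{ba}Q_a+E_{ba}=Q_bH_{ba}\qquad\text{for all $a,b$.}
\end{equation}
\end{prop}

\begin{proof}
For $u=(v,\hat v)\in V_a\oplus\w V_a$ write
$[u]=\langle\w B_a\hat v,\hat v\rangle$. For $0<r<1$ define quadratic forms
\[
\beta_a^r(u)=(1-r)\sum_{x\in\G(a)}r^{|x|-1}[M_xu].
\]
By Lemma~\ref{transfer}, $M_xu=u_f(x)$ with $f=\mu_av+\nu_a\hat v$. If $x$
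ends in $b$, the second component of $u_f(x)$ is
$\mu_{b^{-1}}^*\pi(x)^{-1}f$. So $[M_xu]$ is at most a constant times
$\sum_g|\langle f,\pi(x)g\rangle|^2$, where $g$ runs over an orthonormal
basis of $W_1$. By polarization and the hypothesis, the forms $\beta^r_a$
stay bounded as $r\to1$. Let $(\beta_a)$ be a limit point. We have
\[
\beta^r_a(u)=(1-r)[u]+r\sum_b\beta_b^r(M_{ba}u),\qquad
\beta^r_a(0,\hat v)=\langle\w B_a\hat v,\hat v\rangle,
\]
the second identity by \eqref{Bhat}. Hence
$\beta_a(u)=\sum_b\beta_b(M_{ba}u)$, and we may complete the square:
\[
\beta_a(v,\hat v)=\|\w B_a^{1/2}(\hat v-Q_av)\|^2+\langle C_av,v\rangle
\]
for suitable linear maps $Q_a$ and $C_a$. Put
$\Delta_{ba}=\w H_{ba}Q_a+E_{ba}-Q_bH_{ba}$. The invariance of $(\beta_a)$,
evaluated at $u=(v,Q_av)$, says that
\[
C_a=\sum_b\Delta_{ba}^*\w B_b\Delta_{ba}+\sum_bH_{ba}^*C_bH_{ba}.
\]
Multiply by $\rho_a$, take the trace and sum over $a$. The terms in $C$
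cancel by \eqref{rho}. What remains is
$\sum_{a,b}\|\w B_b^{1/2}\Delta_{ba}\rho_a^{1/2}\|_{\HS}^2=0$, so
$\Delta_{ba}=0$.
\end{proof}

\begin{prop}\label{second}
If \eqref{Q} has a solution, then the $\G$-action on $\mcH$ extends to a
boundary representation whose action of $C(\Om)$ differs from the given one.
\end{prop}

\begin{proof}
Taking adjoints in \eqref{Q} shows that $(-Q_{a^{-1}}^*)_a$ is a solution
along with $(Q_a)_a$. After averaging the two, we may assume
$Q_a^*=-Q_{a^{-1}}$. Define
\[
\xi_a=\nu_a+\mu_aQ_{a^{-1}}:\w V_a\to W_1,\qquad N_a=\xi_a\w V_a .
\]
Since $\nu_a^*\xi_a=\Id$, we have $\dim N_a=\dim V_{a^{-1}}$. By \eqref{M}
and \eqref{Q}, for $b\ne a^{-1}$,
\[
\xi_b^*\xi_{a^{-1}}=(\nu_b^*-Q_b\mu_b^*)(\nu_{a^{-1}}+\mu_{a^{-1}}Q_a)
=E_{ba}+\w H_{ba}Q_a-Q_bH_{ba}=0.
\]
Also
\[
\xi_a^*\pi(a)\xi_{a^{-1}}=(\nu_a^*-Q_a\mu_a^*)(\mu_a+\nu_aQ_a)=Q_a-Q_a=0 .
\]
Counting dimensions, we obtain orthogonal decompositions
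\begin{equation}\label{count}
\begin{aligned}
\textstyle\bigoplus_aN_a&=\textstyle\bigoplus_a\mu_aV_a=W_1,\\
N_a\oplus\pi(a)N_{a^{-1}}&=\mu_aV_a\oplus\pi(a)\mu_{a^{-1}}V_{a^{-1}}.
\end{aligned}
\end{equation}
Let $p_a$ and $q_a$ be the projections onto $\mu_aV_a$ and $N_a$, and set
\[
\widetilde P_a=P_a-p_a+q_a .
\]
This is a projection, because $P_a-p_a$ is a projection whose range is
orthogonal to $W_1$. By \eqref{count}, the left-hand sides in \eqref{proj}
do not change when the $P_a$ are replaced by the $\widetilde P_a$. So the
$\widetilde P_a$ define a boundary representation. Finally, if
$\w V_a\ne0$, then $q_a\ne p_a$, since $\nu_a^*$ vanishes on $\mu_aV_a$ but
not on $N_a$.
\end{proof}

\section{Intertwiners of multiplicative $\G$-representations}

The following theorem is the heart of the proof. It requires no growth
assumption.

\begin{thm}\label{key}
Let $(\pi',\mcH')$ be a boundary representation and let
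$\iota:\mcH\to\mcH'$ be a $\G$-map. There is a unique $\Om$-map
$\partial\iota:\w\mcH\to\mcH'$ such that
\begin{equation}\label{partial}
(\partial\iota)\,\w\mu_a=P'_a\,\iota\,\nu_a\qquad\text{for all $a$.}
\end{equation}
Moreover, $\partial\iota=0$ if and only if $\iota$ is an $\Om$-map.
\end{thm}

\begin{proof}
Put $Y_a=P'_a\iota\nu_a$. Since $\mu_{a^{-1}}=\pi(a)^{-1}\nu_a$, we can
write \eqref{nu} as
\[
\nu_b=\sum_{a\ne b^{-1}}\pi(a)^{-1}\nu_a\w H_{ba}^* .
\]
Apply $P'_b\iota$. For $a\ne b^{-1}$ we have $a\Om(b)\subseteq\Om(a)$, that
is, $P'_b\pi'(a)^{-1}=P'_b\pi'(a)^{-1}P'_a$. Therefore
\begin{equation}\label{fixed}
Y_b=\sum_aP'_b\pi'(a)^{-1}Y_a\w H_{ba}^* .
\end{equation}
Let $s=\sum_a\|Y_a\|_{\HS}^2$, which is finite because the $\w V_a$ are
finite dimensional. By \eqref{proj}, \eqref{cocompat} and \eqref{fixed}
respectively,
\begin{gather*}
\sum_{a,b}\|P'_b\pi'(a)^{-1}Y_a\|_{\HS}^2=s,\qquad
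\sum_{a,b}\|Y_b\w H_{ba}\|_{\HS}^2=s,\\
\sum_{a,b}\langle P'_b\pi'(a)^{-1}Y_a,\ Y_b\w H_{ba}\rangle_{\HS}=s .
\end{gather*}
Consequently
\[
\sum_{a,b}\|P'_b\pi'(a)^{-1}Y_a-Y_b\w H_{ba}\|_{\HS}^2=s-2s+s=0 .
\]
So $P'_b\pi'(a)^{-1}Y_a=Y_b\w H_{ba}$ for all $a,b$. Summing over $b$ gives
$\pi'(a)^{-1}Y_a=\sum_bY_b\w H_{ba}$. Lemma~\ref{extend}, applied to the
twin, now provides $\partial\iota$.

If $\iota$ is an $\Om$-map, then $Y_a=\iota P_a\nu_a=0$. Conversely,
suppose that all $Y_a$ vanish. Then
\[
(\Id-P'_a)\iota\mu_a=\pi'(a)Y_{a^{-1}}=0,
\]
so $\iota$ sends $\pi(x)\mu_aV_a$ into $\mcH'_{xa}$ for every reduced $xa$.
The spaces $\pi(x)\mu_aV_a$ with $xa\in\G(c)$ span a dense subspace of
$\mcH_c$. Hence $\iota\mcH_c\subseteq\mcH'_c$, and $\iota$ is an $\Om$-map.
\end{proof}

By \eqref{partial}, $\partial$ is linear and
$\partial(S\iota)=S\,\partial\iota$ for every $\Om$-map $S$. The theorem
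also applies to the twin system, with the roles of $\mcH$ and $\w\mcH$
exchanged.

\begin{cor}\label{decomp}
Suppose that some $\G$-map from $\mcH$ to a boundary representation is not
an $\Om$-map. Then there is a $\G$-map $J:\mcH\to\w\mcH$ with
$\partial J=\Id$. Every $\G$-map $\iota$ from $\mcH$ to a boundary
representation $\mcH'$ has the form
\[
\iota=R+SJ,
\]
where $R:\mcH\to\mcH'$ and $S:\w\mcH\to\mcH'$ are $\Om$-maps.
\end{cor}

\begin{proof}
Let $\iota_0$ be the given map. Then $\partial\iota_0\ne0$, and after
rescaling we may assume that $\partial\iota_0$ is an isometry. Take
$J=(\partial\iota_0)^*\iota_0$. Given $\iota$, put $S=\partial\iota$. Then
$\partial(\iota-SJ)=0$, so $R=\iota-SJ$ is an $\Om$-map.
\end{proof}

Following \cite{KS01,KSS23}, call $w\in\mcH$ \emph{good} if there is a
constant $C$ such that
$\sum_{|x|=n}|\langle f,\pi(x)w\rangle|^2\le C\|f\|^2$ for all $n$ and all
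$f\in\mcH$. We allow $w=0$. The good vectors form a $\G$-invariant linear
subspace, since right translation by $y$ changes lengths by at most $|y|$.

\begin{thm}\label{tfae}
The following are equivalent, and each is equivalent to \eqref{growth}.
\begin{itemize}
\item[a)] $\|\phi_\eps^f\|_2^2=O(1/\eps)$ for every $f\in W_1$.
\item[b)] Equation \eqref{Q} has a solution.
\item[c)] Some $\G$-map from $\mcH$ to a boundary representation is not an
$\Om$-map.
\item[d)] Every vector of $\mcH^\infty$ is good.
\end{itemize}
\end{thm}

\begin{proof}
Clearly d) implies \eqref{growth}, which implies a).
Proposition~\ref{split} gives a)$\Rightarrow$b). For b)$\Rightarrow$c), take
the identity map from $\mcH$ to the boundary representation of
Proposition~\ref{second}.

It remains to prove c)$\Rightarrow$d), which is used only for monotony. It
suffices to treat $w\in\mu_aV_a$. The $\G$-map $J^*:\w\mcH\to\mcH$ is not an
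$\Om$-map. So $\partial(J^*)$ is a nonzero $\Om$-map from $\mcH$ to itself,
that is, a nonzero scalar. By \eqref{partial} for the twin, we can write
$w=P_aJ^*g$ with $g\in\w\pi(a)\w\mcH_{a^{-1}}$.

Let $f\in\mcH$. If $xa$ is reduced, then
$|\langle f,\pi(x)w\rangle|\le\|w\|\,\|P_{xa}f\|$. Otherwise $x$ ends in
$a^{-1}$, so that $\w\pi(x)g\in\w\mcH_x$ and
$\pi(x)w=(\Id-P_x)J^*\w\pi(x)g$. In this case
\[
|\langle f,\pi(x)w\rangle|\le
\|g\|\bigl(\|\w P_xJf\|+\|J\|\,\|P_xf\|\bigr).
\]
Squaring and summing over $|x|=n$, we get at most
$(\|w\|^2+4\|g\|^2\|J\|^2)\|f\|^2$.
\end{proof}

\section{$\G$-irreducibility and boundary realizations}

We first take up the case of a system which differs from its twin.

\begin{thm}\label{duplicity}
Assume \eqref{growth}, and assume that the system is not equivalent to its
twin. Then $\pi$ and $\w\pi$ are irreducible and equivalent as
$\G$-representations, and $\pi$ satisfies duplicity.
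\end{thm}

\begin{proof}
By Proposition~\ref{schur} there is no nonzero $\Om$-map between $\mcH$ and
$\w\mcH$. By Theorem~\ref{key}, every $\G$-map $\mcH\to\mcH$ is then an
$\Om$-map, hence a scalar. The same holds for $\w\mcH$. So $\pi$ and
$\w\pi$ are $\G$-irreducible. Theorem~\ref{tfae} and Corollary~\ref{decomp}
provide the nonzero $\G$-map $J$, and $U=J/\|J\|$ is unitary. Thus
$\iota_1=\Id$ and $\iota_2=U$ are inequivalent perfect realizations.

Let $\iota:\mcH\to\mcH'$ be any realization. By Corollary~\ref{decomp},
\[
\iota=t_1R+t_2SU,
\]
where $t_1,t_2\ge0$, the maps $R$ and $S$ are isometric $\Om$-maps, and a
term is omitted when its coefficient is zero. The $\Om$-map $R^*S$
vanishes. So the ranges of $R$ and $S$ are orthogonal, and
$t_1^2+t_2^2=1$. The sum of these ranges is closed, is invariant under
$C(\Om)$ and contains $\iota(\mcH)$, so it is $\mcH'$. Hence $\iota$ is
equivalent to $\iota_1$ if $t_2=0$, to $\iota_2$ if $t_1=0$, and to
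$v\mapsto(t_1v,t_2Uv)$ otherwise.

Conversely, let $t_1,t_2>0$ with $t_1^2+t_2^2=1$. The last map is an
isometric $\G$-map into $\mcH\oplus\w\mcH$ which is not onto. Under
$C(\Om)$ its image generates a boundary subrepresentation contained in
neither summand. The summands are irreducible and inequivalent, so this
subrepresentation is the whole space. The map is therefore an imperfect
realization.
\end{proof}

Next comes the case of a system which is equivalent to its twin.

\begin{thm}\label{oddity}
Assume \eqref{growth}, and assume that the system is equivalent to its
twin. Then $\mcH=\mcH^+\oplus\mcH^-$, where $\mcH^\pm$ are inequivalent
irreducible $\G$-representations. Both satisfy oddity.
\end{thm}

\begin{proof}
Identify $\w\mcH$ with $\mcH$ by a unitary $\Om$-map. Then the map $J$ of
Corollary~\ref{decomp} acts on $\mcH$, and it is not scalar since
$\partial J\ne0$. By that corollary, the commutant of $\pi(\G)$ is spanned
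by $\Id$ and $J$. A two dimensional $C^*$-algebra is spanned by two
complementary projections $p^\pm$. Their ranges $\mcH^\pm$ are thus
irreducible and inequivalent, and $J$ acts on $\mcH^\pm$ as a scalar
$\lambda_\pm$.

Since $\mcH$ is an irreducible boundary representation, the inclusion
$\mcH^+\subset\mcH$ is a realization, and it is imperfect. Let
$\iota:\mcH^+\to\mcH'$ be any other. Write $\iota p^+=R+SJ$ as in
Corollary~\ref{decomp}. The $\Om$-map $T=R+\lambda_+S$ extends $\iota$ to
$\mcH$. It is a multiple of an isometry and is isometric on $\mcH^+$, so it
is an isometry. Its range is invariant under $C(\Om)$ and contains
$\iota(\mcH^+)$, so it is onto. Hence $\iota$ is equivalent to the
inclusion. The same argument applies to $\mcH^-$.
\end{proof}

\begin{thm}\label{monotony}
If \eqref{growth} fails, then $\pi$ is $\G$-irreducible and satisfies
monotony.
\end{thm}

\begin{proof}
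By Theorem~\ref{tfae}, every $\G$-map from $\mcH$ to a boundary
representation is an $\Om$-map. So the commutant of $\pi(\G)$ consists of
scalars. Moreover, any realization has $C(\Om)$-invariant range. It is
therefore a unitary $\Om$-map, and so is equivalent to $\Id$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rem}
The hypothesis takes several forms in \cite{KSS23}, and each implies
\eqref{growth} by Theorem~\ref{tfae}. Growth $1/\eps$ for the coefficients
$\langle\mu_av,\pi(x)\mu_bw\rangle$ gives a). The existence of the maps
$Q_a$ is b). If the system is inequivalent to its twin while $\pi$ and
$\w\pi$ are equivalent as $\G$-representations, then c) holds by
Proposition~\ref{schur}.
\end{rem}

\begin{rem}
As an illustration, let $m=|A|-1$, $V_a=\mathbb C$ and
$H_{ba}=m^{-1/2}e^{i\theta}$ for $ba\ne e$. This gives the principal series
of \cite{FTP}, and $E_{ba}=(m-1)/m$ for $ba\ne e$. If $\sin\theta\ne0$, then
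$Q_a=(m-1)/(2i\sqrt m\sin\theta)$ solves \eqref{Q} and
$H_{aa}\ne\w H_{aa}$, so duplicity holds. If $\sin\theta=0$, then \eqref{Q}
is impossible for $b=a$, so monotony holds.
\end{rem}

We end with the last theorem of \cite{KSS23}, in a slightly stronger form.

\begin{thm}
Let $\pi$ and $\pi^\sharp$ be the multiplicative representations of two
inequivalent irreducible systems. Suppose that there is a nonzero $\G$-map
$T:\mcH\to\mcH^\sharp$, as happens when they are equivalent
$\G$-representations. Then the second system is equivalent to the twin of
the first.
\end{thm}

\begin{proof}
By Proposition~\ref{schur}, $T$ is not an $\Om$-map. So
$\partial T:\w\mcH\to\mcH^\sharp$ is a nonzero $\Om$-map, and
Proposition~\ref{schur} applies once more.
\end{proof}

\end{document}
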